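\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Induced metrics on compact space-like polyhedra in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
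The boundary of a compact convex polyhedron in $AdS^3$ with space-like faces consists of a future disk and a past disk, glued along a closed polygon. We prove the analog of Alexandrov's theorem for these polyhedra. Two hyperbolic cone-polygons with the same side lengths occur in this way if and only if their cone angles are larger than $2\pi$ and their corner angles are smaller than $\pi$, and the polyhedron is then unique. The estimates in the proof do not depend on the number of vertices. We deduce that any two compact strictly convex domains of $\HH^2$ with the same perimeter, glued by any length-preserving identification of their boundaries, form the boundary of the convex hull of a closed curve in $AdS^3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Convex subsets of anti-de Sitter space}

Let $\R^{2,2}$ be $\R^4$ with the quadratic form $\ip xx=-x_0^2-x_1^2+x_2^2+x_3^2$. We use the quadric model
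$$ AdS^3=\{x\in\R^{2,2}~|~\ip xx=-1\} $$
of anti-de Sitter space, with a fixed time orientation. Its space-like planes are copies of $\HH^2$.

A compact subset $K\subset AdS^3$ is {\em convex} if the cone $\R_{\geq0}K$ is convex and contains no line. It is a {\em convex polyhedron} if this cone is also polyhedral, with non-empty interior. The {\em future boundary} $\partial_+K$ is the set of points of $K$ at which no future-directed time-like segment contained in $K$ starts. The {\em past boundary} $\partial_-K$ is defined symmetrically.

\begin{defi}
A {\em space-like polyhedron} is either a compact convex polyhedron in $AdS^3$ whose faces are all space-like, or a compact convex polygon in a space-like plane. In the second case it is called {\em degenerate}.
\end{defi}

We will see that $\partial_+P$ and $\partial_-P$ are then closed disks with the same boundary, which we call the {\em equator} of $P$.

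\subsection{Cone-polygons}

A {\em cone-polygon} is a closed disk obtained by gluing finitely many hyperbolic triangles along their edges. Its {\em cone points} are the interior points where the total angle is not $2\pi$, and its {\em corners} are the boundary points where the angle is not $\pi$. Both are called {\em vertices}. The corners are numbered cyclically, and they cut the boundary into {\em sides}.

\begin{defi}
A cone-polygon is {\em admissible} if its angles are larger than $2\pi$ at the cone points and smaller than $\pi$ at the corners. An {\em admissible pair} is a pair $(D_+,D_-)$ of admissible cone-polygons with the same number of corners, in which corresponding sides have the same length.
\end{defi}

By the Gauss--Bonnet formula, an admissible cone-polygon has at least three corners. Gluing the two members of an admissible pair gives a hyperbolic cone metric on the sphere, with a marked closed polygon. We say that $P$ {\em realizes} $(D_+,D_-)$ if there are isometries $D_\pm\to\partial_\pm P$, for the induced path metrics, which agree on corresponding corners.

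\subsection{The Alexandrov problem}

Alexandrov \cite{Ale} proved that each hyperbolic metric on the sphere with cone angles less than $2\pi$ is induced on a unique, possibly degenerate, compact convex polyhedron in $\HH^3$. Similar theorems hold for ideal and for hyperideal polyhedra. These last two have been extended to $AdS^3$ \cite{DMS,CS}, where ideal and hyperideal polyhedra automatically have space-like faces. To our knowledge the compact case has remained open. Our main result solves it for polyhedra with space-like faces.

\begin{introthm}\label{tm:poly}
If $P\subset AdS^3$ is a space-like polyhedron, then $(\partial_+P,\partial_-P)$ is an admissible pair. Conversely, every admissible pair is realized by a space-like polyhedron, which is unique up to the isometries of $AdS^3$ preserving the time orientation.
\end{introthm}

In particular all the conditions on the metric are local. The correspondence is a homeomorphism, and a $C^1$ diffeomorphism away from the degenerate polyhedra, see Theorem \ref{tm:homeo}.

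\subsection{Convex hulls of closed curves}

When there is no cone point, $P$ is the convex hull of its equator. Letting the number of corners go to infinity leads to a statement on pleated disks. A compact convex domain of $\HH^2$ is called {\em strictly convex} if its boundary contains no segment; no smoothness is assumed.

\begin{introthm}\label{tm:curve}
Let $\Omega_+,\Omega_-\subset\HH^2$ be compact strictly convex domains with the same perimeter $L$, and let $c_\pm:\R/L\Z\to\partial\Omega_\pm$ be parameterizations by arc length. There are a simple closed curve $\gamma:\R/L\Z\to AdS^3$, with compact convex hull $K$, and homeomorphisms $X_\pm:\Omega_\pm\to\partial_\pm K$ such that
$$ X_+\circ c_+=X_-\circ c_-=\gamma~, $$
and such that $X_\pm$ maps the interior of $\Omega_\pm$ isometrically onto its image, equipped with the induced path metric.
\end{introthm}

\begin{question}\label{q:unique}
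Is $\gamma$ determined up to isometry by $c_+$ and $c_-$?
\end{question}

\subsection{Related results}

\subsubsection*{Polyhedra in Lorentzian space forms}

The closest earlier work is that of Schlenker \cite{Sch}. It describes the induced metrics on compact convex polyhedra in Minkowski space, whose faces need not be space-like, and on several classes of polyhedra in de Sitter space. In $AdS^3$, Danciger, Maloni and Schlenker \cite{DMS} parameterized ideal polyhedra by their induced metric and their equator, and Chen and Schlenker \cite{CS} did the same for hyperideal polyhedra. In those two settings every vertex lies on the equator.

\subsubsection*{Globally hyperbolic spacetimes}

Versions of the Alexandrov problem for closed space-like surfaces of higher genus are stated in \cite[Section 3]{BBD}. Fillastre \cite{Fil} solved the Fuchsian polyhedral case. For general pairs of polyhedral metrics, Prosanov \cite{Pro} proved existence, as well as uniqueness under a smallness assumption. Uniqueness for smooth metrics is due to Prosanov, Schlenker and Smith \cite{PSS}. In these results the two surfaces have no boundary along which to meet.

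\subsubsection*{Pleated disks}

Bonsante, Danciger, Maloni and Schlenker \cite{BDMS} realized every quasi-symmetric gluing of two hyperbolic planes on the convex hull of a curve in $\partial AdS^3$. Theorem \ref{tm:curve} is a counterpart for curves inside $AdS^3$. The Euclidean convex surfaces glued from two convex planar domains are known as D-forms, see \cite{DP}.

\subsubsection*{Origin of the methods}

Like \cite{DMS,CS}, we follow Alexandrov's continuity method and reduce infinitesimal rigidity to the Euclidean case. The work lies in compactness, in the connectedness of the space of admissible pairs, and in the computation of the degree. Compactness comes from a triangle inequality along the equator; a related property of closed curves in Minkowski space appears in \cite{YM}. To obtain pleated convex hulls as limits of polyhedra with all vertices on the equator is the technique used by Merlin and Schlenker \cite{MS} to prescribe bending laminations.

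\subsection{Examples and limitations}

We do not treat polyhedra with time-like or light-like faces, and we do not answer Question \ref{q:unique}. Section \ref{sc:examples} shows how a light-like face appears when a corner angle tends to $\pi$.

\section{Background material}

\subsection{Notation in $AdS^3$}

We write $|\cdot|$ for the Euclidean norm of $\R^4$. For vectors and maps with values in $\R^4$, the words ``bounded'' and ``Lipschitz'' refer to this norm. A tangent vector is {\em causal} if it is non-zero and not space-like. Let
$$ J(x_0,x_1,x_2,x_3)=(-x_1,x_0,-x_3,x_2)~. $$
Then $J$ is skew-symmetric for $\ip\cdot\cdot$, and $x\mapsto Jx$ is a unit time-like vector field, which we take to be future-directed.

When $x,y$ are joined by a space-like segment, we denote its length by $\delta(x,y)$, so that $\cosh\delta(x,y)=-\ip xy$. If $u,v$ are unit space-like vectors at $b$, and if $x=\cosh(r)b+\sinh(r)u$ and $y=\cosh(s)b+\sinh(s)v$, then
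\begin{equation}\label{eq:cos}
-\ip xy=\cosh(r+s)-\tfrac12\ip{u+v}{u+v}\sinh r\sinh s~.
\end{equation}
Induced path metrics are defined using the length $\int\ip{c'}{c'}^{1/2}$ of Lipschitz paths.

\subsection{Two classical rigidity statements}

The first is due to Dehn \cite{Deh} and Alexandrov \cite{Ale}; see \cite{Whi} for this formulation.

\begin{theorem}\label{tm:dehn}
Consider a convex polyhedron in $\R^3$ with vertices $q_i$, and triangulate its faces by diagonals. If real numbers $\omega_{ij}=\omega_{ji}$, indexed by the edges of this triangulation, satisfy $\sum_j\omega_{ij}(q_j-q_i)=0$ for all $i$, then they all vanish.
\end{theorem}

The second is Cauchy's lemma, whose usual proof \cite[Chapter 3]{Ale} is valid in $\HH^2$. {\em If two convex polygons have the same side lengths and are not congruent, then the non-zero differences of their angles change sign at least four times around the polygon.} Convex polygons always have their angles in $(0,\pi)$. The following consequence, with its proof, is taken from the Euclidean case in \cite{ADE}.

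\begin{lemma}\label{lm:polygons}
Two convex polygons $Q,Q'\subset\HH^2$ with the same side lengths are joined, up to congruence, by a path of convex polygons with those side lengths.
\end{lemma}

\begin{proof}
If they are not congruent, there are corners $a,b,c,d$, in this cyclic order, such that the angle of $Q$ is smaller than that of $Q'$ at $a,c$ and larger at $b,d$. Lengthen the diagonal $bd$, keeping the four pieces outside the quadrilateral $abcd$ rigid. The angles at $a,c$ increase, so those at $b,d$ decrease by Cauchy's lemma. Until one of the four reaches its value in $Q'$, all angles stay in a compact subset of $(0,\pi)$, so the polygon stays convex and the motion can be continued. Since $bd$ is bounded, one of them does reach that value. The number of angles on which the polygons agree has then increased, and we repeat.
\end{proof}

\subsection{The space of admissible cone-polygons}\label{ssc:D}

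An admissible cone-polygon is simply connected and satisfies the link condition, so it is $CAT(-1)$ \cite[Chapter II.5]{BH}. Each local geodesic is therefore the unique shortest path between its endpoints. As is standard, a maximal family of non-crossing geodesic segments between vertices, with no vertex in their interiors, is a triangulation.

Let $\cD_{k,n}$ be the set of admissible cone-polygons with $k$ corners and $n$ labeled cone points, up to isometries preserving the labels. A triangulation $\cT$ as above has $2k+3n-3$ edges. The edge lengths for which $\cT$ defines an element of $\cD_{k,n}$ form an open set $U_\cT\subset\R^{2k+3n-3}$. It injects into $\cD_{k,n}$, because edge lengths are distances between vertices. By developing the triangles crossed by an edge of another triangulation, one sees that these charts have open overlaps and smooth transition maps. Nearby points of a chart are related by a bi-Lipschitz map with constant close to $1$, which is linear on each edge.

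\begin{lemma}\label{lm:D}
$\cD_{k,n}$ is a connected manifold.
\end{lemma}

\begin{proof}
We use the theorem of McOwen and Troyanov \cite{McO,Tro}. Given points on the Riemann sphere and angles $\alpha_i>0$ with $\sum(2\pi-\alpha_i)>4\pi$, there is a unique conformal hyperbolic metric with those cone angles at those points. If the data are symmetric with respect to the unit circle, then so is the metric, by uniqueness.

By doubling, an element of $\cD_{k,n}$ is therefore equivalent to the following data:
\begin{itemize}
\item $k$ cyclically ordered points on the unit circle and $n$ distinct points in the open disk, up to M\"obius transformations of the disk,
\item angles $\theta_i\in(0,\pi)$ and $\Theta_j>2\pi$ with $\sum(\pi-\theta_i)-\sum(\Theta_j-2\pi)>2\pi$.
\end{itemize}
These data form a connected manifold of dimension $2k+3n-3$. On each $U_\cT$ they depend continuously on the edge lengths, since bi-Lipschitz maps with constant close to $1$ are quasi-conformal with dilatation close to $1$. By invariance of domain, the bijection is a homeomorphism.
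\end{proof}

\section{The boundary of a space-like polyhedron}

In this section $P$ is a non-degenerate space-like polyhedron. Lemmas \ref{lm:short} and \ref{lm:triangle} and Proposition \ref{pr:necessary} also hold, trivially, for degenerate ones.

The cone over $P$ is defined by inequalities $\ip\cdot{n_F}\leq0$, where $n_F$ is a unit time-like normal of the face $F$. We call $F$ a {\em future face} if $n_F$ is past-directed, and a {\em past face} otherwise. Let $C_x\subset T_xAdS^3$ be the tangent cone of $P$ at $x\in P$. We will often use the following alternative, and its time reverse.
\begin{itemize}
\item If $x$ lies on a future face, then $C_x$ contains no future-directed causal vector.
\item Otherwise, every future-directed time-like vector is in the interior of $C_x$.
\end{itemize}
So $\partial_+P$ and $\partial_-P$ are the unions of the future and of the past faces, and a future-directed time-like geodesic can only leave $P$ through $\partial_+P$. We denote by $d_\pm$ the path metric of $\partial_\pm P$, and set $\Gamma=\partial_+P\cap\partial_-P$.

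\subsection{Intrinsic and extrinsic distances}

\begin{lemma}\label{lm:short}
The segment between two distinct points $x,y\in\partial_\pm P$ is space-like, and $d_\pm(x,y)\leq\delta(x,y)$. The inequality is strict unless the segment is contained in $\partial_\pm P$.
\end{lemma}

\begin{proof}
We consider $\partial_+P$. If the segment were causal, it would give a future-directed causal vector in $C_x$ or in $C_y$. So it is space-like; let $c(s)$ be its parameterization by arc length.

Choose a unit time-like vector $\nu$ orthogonal to $x$ and $y$, future-directed along $c$. The geodesic $\tau\mapsto\cos(\tau)c(s)+\sin(\tau)\nu$ leaves $P$ at the time $\tau(s)\in[0,\pi/2)$ given by
$$ \tan\tau(s)=\min\left\{\frac{-\ip{c(s)}{n_F}}{\ip\nu{n_F}}~\Big|~\ip\nu{n_F}>0\right\}~. $$
The future faces through $x$ and $y$ occur in this minimum, so $\tau$ vanishes at both ends. The exit points thus form a piecewise smooth path from $x$ to $y$ in $\partial_+P$. Its squared speed is $\cos^2\tau-(\tau')^2$, which is at most $1$, and less than $1$ wherever $\tau\neq0$.
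\end{proof}

\begin{lemma}\label{lm:triangle}
Let $b$ be a point of the equator $\Gamma$. Every other point of $P$ is joined to $b$ by a space-like segment, and for all $x,y\in P$,
$$ -\ip xy\leq\cosh\big(\delta(x,b)+\delta(b,y)\big)~, $$
with equality only if $b\in[x,y]$. In particular $\delta$ is a distance on $\Gamma$, and any three vertices on $\Gamma$ span a space-like plane.
\end{lemma}

\begin{proof}
All non-zero vectors of the convex cone $C_b$ are space-like. This gives the first claim. Applied to $u+v$ in \eqref{eq:cos}, it gives the second. Three vertices are never aligned, so they satisfy the strict triangle inequalities and have the Gram matrix of a triangle in $\HH^2$.
\end{proof}

\subsection{The necessary conditions}

\begin{prop}\label{pr:necessary}
The pair $(\partial_+P,\partial_-P)$ is admissible. Its corners are the vertices of $P$ on $\Gamma$, and its cone points are the other vertices of $P$.
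\end{prop}

\begin{proof}
Let $b$ be a vertex on $\Gamma$. In Minkowski coordinates $(t,y)\in\R\times\R^2$ on $T_bAdS^3$, we have $C_b=\{f_-(y)\leq t\leq f_+(y)\}$, where $f_+$ is concave, $f_-$ is convex, and both are positively homogeneous. If the convex cone $\{f_-\leq f_+\}$ contained a line, then $f_-$ and $f_+$ would be equal and linear on it, and $C_b$ would contain a line. So it is a sector of angle less than $\pi$, with $f_-<f_+$ in its interior. Hence exactly two edges of $\Gamma$ meet at $b$.

It follows that $\Gamma$ is a disjoint union of simple closed polygons, which separate future faces from past faces. Both $\partial_+P$ and $\partial_-P$ are connected, by Lemma \ref{lm:short}. Since $\partial P$ is a sphere, $\Gamma$ is connected and $\partial_\pm P$ are disks.

Let $x,y$ lie on the two edges of $\Gamma$ at $b$, at a small distance $\varepsilon$ from $b$. By the two lemmas, $d_\pm(x,y)\leq\delta(x,y)<2\varepsilon$. So the angles of both disks at $b$ are less than $\pi$.

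At a vertex which is not on $\Gamma$, the normals $n_F$ all have the same time direction. They are the corners of a convex polygon in the hyperbolic plane of unit time-like vectors, and the exterior angles of this polygon are the angles of the faces at the vertex. By the Gauss--Bonnet formula their sum is larger than $2\pi$. Points which are not vertices of $P$ are clearly neither corners nor cone points.
\end{proof}

A segment contained in a face of $\partial_\pm P$ is a local geodesic, so its length is the $d_\pm$-distance between its endpoints. Together with Lemma \ref{lm:short}, this restricts the possible edges.

\begin{cor}\label{cr:edges}
If an edge of $\partial_\pm P$ is not contained in $\Gamma$ but has its endpoints $a,b$ on $\Gamma$, then $d_\pm(a,b)=\delta(a,b)>d_\mp(a,b)$.
\end{cor}

\section{Compactness}

\subsection{Uniform estimates}

The two estimates below do not involve the number of vertices.

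\begin{lemma}\label{lm:bounded}
For each $L>0$ there is a compact set $B\subset AdS^3$ such that every space-like polyhedron with equator of length at most $L$ can be moved into $B$ by an isometry preserving the time orientation.
\end{lemma}

\begin{proof}
We can assume that $P$ is non-degenerate. Fix $b\in\Gamma$, and let $x\in P$ maximize $\delta(b,\cdot)$. If $v$ is the unit vector at $x$ pointing towards $b$, then $\ip v\cdot\geq0$ on $C_x$. As $v$ is space-like, $C_x$ contains neither all future-directed nor all past-directed time-like vectors. So $x\in\Gamma$, and $\delta(b,x)\leq L/2$ by the triangle inequality on $\Gamma$.

Lemma \ref{lm:triangle} now gives $-\ip xy\leq\cosh L$ for all $x,y\in P$. We also have $\ip xy<1$, since $x+y$ is a positive multiple of a point of $P$.

Choose $q_1,\dots,q_4\in P$ maximizing $|\det(q_1,\dots,q_4)|$. By Cramer's rule, every point of $P$ is a linear combination of the $q_i$ with coefficients in $[-1,1]$. The Gram matrix of the $q_i$ has signature $(2,2)$ and entries bounded by $\cosh L$. Write it as $O^T\Lambda O$, with $O\in O(4)$ and $\Lambda$ diagonal with signs $(-,-,+,+)$. The columns of $|\Lambda|^{1/2}O$ have the same Gram matrix in $\R^{2,2}$, and are bounded in terms of $L$. We take the isometry sending the $q_i$ to these columns, composed if necessary with $x_1\mapsto-x_1$.
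\end{proof}

\begin{lemma}\label{lm:slope}
Let $P\subset B$ be a space-like polyhedron, with $B$ compact, and let $\rho>0$. If a face $F$ of $\partial_\pm P$ contains a point $x$ with $d_\pm(x,\Gamma)\geq\rho$, then its unit normal and its unit tangent vectors are bounded in terms of $B$ and $\rho$.
\end{lemma}

\begin{proof}
Suppose that $F\subset\partial_+P$. Complete $e_0=Jx$ to an orthonormal frame $(e_0,e_1,e_2)$ at $x$, with coordinates $(t,y_1,y_2)$, in which $T_xF=\{t=\alpha y_1\}$ for some $\alpha\in[0,1)$. The frame is bounded, so it is enough to bound $\alpha$ away from $1$.

Let $\Pi$ be the time-like plane through $x$ tangent to $e_0$ and $e_1$. We claim that there is a point $b\in\Gamma\cap\Pi$ with $\ip b{e_1}\leq0$. This is clear if $P$ is degenerate. Otherwise, the geodesic starting from $x$ in the direction $-e_0$ crosses the interior of $P$ and leaves it at some $x'\in\partial_-P$. One of the two arcs of $\partial P\cap\Pi$ from $x$ to $x'$ lies in $\{\ip\cdot{e_1}\leq0\}$. It joins $\partial_+P$ to $\partial_-P$, so it meets $\Gamma$.

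By Lemma \ref{lm:short}, $b=\cosh(r)x+\sinh(r)v$, with $r\geq\rho$ and $v$ a unit space-like vector. Since $b,x\in B$, the vector $v=te_0-\sqrt{1+t^2}\,e_1$ is bounded. Since $P$ lies in the past of $F$, we have $t\leq-\alpha\sqrt{1+t^2}$. So $\alpha\leq|t|/\sqrt{1+t^2}$, which is bounded away from $1$.
\end{proof}

\subsection{Limits of space-like polyhedra}\label{ssc:limits}

Let $P_j\subset B$ be space-like polyhedra converging to $K$ in the Hausdorff topology. The cone over $K$ is convex. It contains no line, because $\ip\cdot b\leq-1$ on $K$ whenever $b$ is a limit of points of the equators. So $K$ is convex.

\begin{lemma}\label{lm:sides}
The sets $\partial_\pm P_j$ converge to $\partial_\pm K$.
\end{lemma}

\begin{proof}
Let $x_j\in\partial_+P_j$ accumulate at $x$. Rescaling the normals of future faces through $x_j$, we find a past-directed causal vector $n$ at $x$ with $\ip\cdot n\leq0$ on $K$. Hence $x\in\partial_+K$.

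Conversely, let $x\in\partial_+K$ and let $x_j\in P_j$ converge to $x$. The geodesic $\cos(t)x_j+\sin(t)Jx_j$ leaves $P_j$ through $\partial_+P_j$ at some time $t_j\geq 0$. Since no future-directed time-like segment of $K$ starts at $x$, we have $t_j\to0$.
\end{proof}

\begin{lemma}\label{lm:length}
Let $c_j:[0,1]\to\partial_\pm P_j$ be shortest paths with constant speed, which are uniformly Lipschitz and converge to a path $c$. Then the length of $c$ is the limit of their lengths.
\end{lemma}

\begin{proof}
We consider $\partial_+P_j$. Each $c_j$ is a broken geodesic of $AdS^3$. At a break point $x$, the jump of $c_j'$ is a positive multiple of $u+v$, where $u,v\in C_x$ are the unit vectors along the two adjacent segments. As $c_j$ is a shortest path, Lemma \ref{lm:short} and \eqref{eq:cos} give $\ip{u+v}{u+v}\leq0$. Since $u+v\in C_x$, the jump is causal and past-directed.

The function $\ip{c_j'}{Jc_j}$ is uniformly bounded and constant on each segment. At each break point it increases by at least a fixed multiple of the Euclidean norm of the jump. So the $c_j'$ have uniformly bounded variation. By Helly's theorem $c_j'\to c'$ in $L^1$, and the lengths converge.
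\end{proof}

We will combine this with the following remark. Suppose that a map $X$ from a length space $(U,d)$ to $AdS^3$ satisfies
\begin{equation}\label{eq:expand}
\cosh d(p,q)\leq-\ip{X(p)}{X(q)}\quad\text{for all }p,q\in U~.
\end{equation}
Then $X$ is injective. Moreover, since $\ip{x-y}{x-y}=2\cosh\delta(x,y)-2$, the map $X^{-1}$ does not increase the length of Lipschitz paths. So $X$ is an isometry onto its image as soon as any two points $X(p),X(q)$ are joined in the image by a path of length $d(p,q)$.

\begin{prop}\label{pr:compact}
Let $P_j$ be space-like polyhedra realizing admissible pairs which are given by edge lengths on a fixed pair of triangulations. Suppose that all triangles converge to non-degenerate triangles. Suppose also that, in the limit pair $(D_+,D_-)$, the angles are less than $\pi$ at the boundary vertices of the triangulations and at least $2\pi$ at the interior ones.

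Then, after applying isometries preserving the time orientation, a subsequence of $(P_j)$ converges to a space-like polyhedron realizing $(D_+,D_-)$. Each vertex of $P_j$ converges to the image of the corresponding point of $D_\pm$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:bounded}, we can assume that the $P_j$ lie in $B$, have the same combinatorics, and have convergent vertices. Let $K$ be their limit.

Faces with a vertex off the equator have bounded normals, by Lemma \ref{lm:slope}. Any other face contains a triangle with its vertices on the equator. The side lengths of this triangle have positive limits, and its angles are at most the corner angles, so they stay away from $\pi$. It therefore converges to a non-degenerate space-like triangle. So all faces have bounded normals, and we can assume that their planes converge to space-like planes.

Let $X_\pm^j:D_\pm\to\partial_\pm P_j$ be the bi-Lipschitz maps given by the triangulations; their constants tend to $1$. They are uniformly Lipschitz as maps to $\R^4$, so a subsequence converges to maps $X_\pm$, which agree on the boundary. By Lemma \ref{lm:sides}, $X_\pm$ has image $\partial_\pm K$. By Lemma \ref{lm:short}, it satisfies \eqref{eq:expand}. By Lemma \ref{lm:length}, it is an isometry.

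If $K$ has interior points, then it is the intersection of the limit half-spaces, so its faces are space-like. Otherwise $K$ is planar. It contains the disk $X_+(D_+)$, which is covered by finitely many space-like planes, so $K$ lies in one of them. In both cases $K$ is a space-like polyhedron.
\end{proof}

\section{Proof of Theorem \ref{tm:poly}}

\subsection{The induced metric map}

Fix a {\em type} $(k,n_+,n_-)$, with $k\geq3$, and let $N=k+n_++n_-$. Let $\cM\subset\cD_{k,n_+}\times\cD_{k,n_-}$ be the space of admissible pairs. The side lengths are among the coordinates of each chart $U_\cT$, so $\cM$ is a smooth manifold of dimension $3N-6$.

Let $\cP$ be the space of space-like polyhedra with vertices $p_1,\dots,p_k$ in this order on the equator, and $n_\pm$ further labeled vertices on $\partial_\pm P$, up to isometries preserving the time orientation. Let $H=\{x_1=0,~x_0>0\}$, a space-like plane. By Lemma \ref{lm:triangle}, each class has exactly one representative in which $p_1$ is a given point of $H$, $p_2$ is on a given ray of $H$ starting from it, and $p_3$ is in $H$ on a given side of this ray. The configurations of $N$ points normalized in this way form a manifold of dimension $3N-6$, of which $\cP$ is a subset.

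Proposition \ref{pr:necessary} defines a map $\Phi:\cP\to\cM$. Let $\cP^*\subset\cP$ be the set of non-degenerate polyhedra. If $n_+=n_-=0$, let $\cM^*$ be the complement in $\cM$ of the diagonal $\{D_+=D_-\}$; otherwise let $\cM^*=\cM$. A non-degenerate polyhedron has an edge which is not on the equator, so Corollary \ref{cr:edges} shows that $\cP^*=\Phi^{-1}(\cM^*)$.

In view of Proposition \ref{pr:necessary}, Theorem \ref{tm:poly} is a consequence of the following statement.

\begin{theorem}\label{tm:homeo}
For each type, $\Phi:\cP\to\cM$ is a homeomorphism. It restricts to a $C^1$ diffeomorphism from $\cP^*$ to $\cM^*$.
\end{theorem}

This is obvious for $N=3$, so we assume that $N\geq4$.

\begin{lemma}\label{lm:cover}
The map $\Phi$ is continuous and proper. The set $\cP^*$ is a manifold, on which $\Phi$ is a local $C^1$ diffeomorphism. In particular, $\cP^*$ is a finite covering of a union of connected components of $\cM^*$.
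\end{lemma}

\begin{proof}
Let $P\in\cP^*$, and move its vertices slightly. Vertices and edges of $P$ remain vertices and edges of the new convex hull $P'$, and each face of $P$ is subdivided by diagonals into faces with nearby planes. So $P'$ has the same type, and $\cP^*$ is open among normalized configurations.

For each triangulation $\cT$ of the faces of $P$ by diagonals, let $\Phi_\cT(P')\in\cM$ be the pair obtained by giving to each edge of $\cT$ the distance $\delta$ between its endpoints. These finitely many maps are smooth near $P$ and agree at $P$. Moreover $\Phi(P')$ is always one of the $\Phi_\cT(P')$. So $\Phi$ is continuous at $P$. The same argument applies at a degenerate $P$, using all triangulations of its two sides. Properness follows from Proposition \ref{pr:compact}.

We claim that $d_P\Phi_\cT$ is invertible. Otherwise, the differentials of the functions $\ip{p_i}{p_j}$, for $ij$ an edge of $\cT$, satisfy a non-trivial linear relation with coefficients $\omega_{ij}$. These functions are invariant under isometries, so the relation holds for all variations of the vertices in $AdS^3$. This means that $\sum_j\omega_{ij}p_j\in\R p_i$ for all $i$. Choose linear coordinates in which $p_i=\lambda_i(1,q_i)$ with $\lambda_i>0$. Then $\sum_j\lambda_i\lambda_j\omega_{ij}(q_j-q_i)=0$ for all $i$, contradicting Theorem \ref{tm:dehn}. (This is the classical projective invariance of infinitesimal rigidity, see \cite{Izm}.)

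Next, $d_P\Phi_\cT$ does not depend on $\cT$. Indeed, suppose that the vertices move by $O(\varepsilon)$. Projecting the vertices of a face orthogonally to its original plane changes their mutual distances by $O(\varepsilon^2)$, and all triangulations of a planar convex polygon define the same metric.

Let $A$ be this common differential. In charts, $\Phi-A$ is continuous and agrees at each point with one of the maps $\Phi_\cT-A$. On a small ball around $P$ these maps have an arbitrarily small Lipschitz constant, and so has $\Phi-A$. Thus $\Phi$ is strictly differentiable, with invertible differential, at each point of $\cP^*$. It is therefore a local $C^1$ diffeomorphism.
\end{proof}

\subsection{Caps and the connectedness of $\cM$}

We use the affine chart $y=(x_2,x_3)/x_0$, $z=x_1/x_0$, in which $H=\{z=0,~|y|<1\}$ is the Klein model of $\HH^2$. The plane $z=\alpha\cdot y+\beta$ is space-like if and only if
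\begin{equation}\label{eq:plane}
|\alpha|^2-\beta^2<1~.
\end{equation}
A {\em cap} over a convex polygon $Q\subset H$ is the graph of a concave piecewise affine function on $Q$, vanishing on $\partial Q$, whose faces are space-like. A cap and the mirror image of another cap over the same polygon bound a space-like polyhedron.

Fix $n$ distinct points $y_i$ in the interior of $Q$. Consider the heights $z_i>0$ for which every $(y_i,z_i)$ is a vertex of the upper boundary of the convex hull of $Q$ and of these points. They form a convex cone, which contains $z_i=1-|y_i|^2$. After multiplication by a small $\varepsilon>0$, any such heights define a cap. If $n\geq 1$, each face contains an interior vertex, so its slope is bounded in terms of the heights and of the distances from the $y_i$ to $\partial Q$. Hence $\varepsilon$ can be chosen uniformly on compact families. We call a cap {\em standard} if $z_i=\varepsilon(1-|y_i|^2)$.

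This shows that $\cP^*\neq\emptyset$ when $n_++n_->0$. For the type $(k,0,0)$ with $k\geq4$, one obtains an element of $\cP^*$ by raising one corner of $Q$ slightly.

\begin{lemma}\label{lm:cap}
Every $D\in\cD_{k,n}$ is isometric to a cap.
\end{lemma}

\begin{proof}
We can assume that $n\geq1$, and we use the type $(k,n,n)$. The reflection in $H$ induces an involution of $\cP$, which corresponds under $\Phi$ to exchanging $D_+$ and $D_-$. The double of a cap $D_0\in\cD_{k,n}$ is a fixed point. By Lemma \ref{lm:D} there is a path $D_t$ from $D_0$ to $D$. By Lemma \ref{lm:cover}, the path $(D_t,D_t)$ has a unique lift starting at this fixed point. By uniqueness, the lift consists of fixed points.

So $(D,D)$ is realized by a polyhedron which is symmetric with respect to $H$ and has its equator in $H$. By convexity it is of the form $\{y\in Q,~|z|\leq f(y)\}$, and the graph of $f$ is the required cap.
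\end{proof}

\begin{lemma}\label{lm:connected}
The space $\cM$ is connected.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:cap}, an admissible pair consists of two caps, over polygons $Q_+$ and $Q_-$ with the same side lengths. Condition \eqref{eq:plane} is preserved when heights are scaled down. Scaling them down and then interpolating linearly, we deform each cap to a standard one without moving its base.

It remains to connect any two pairs of standard caps. The pairs $(Q_+,Q_-)$ with equal side lengths form a connected space, by Lemma \ref{lm:polygons} and by Lemma \ref{lm:D} for $n=0$. The configuration spaces of points in a disk are connected as well. Along a path of such data, a fixed small $\varepsilon$ gives a path of pairs of caps, hence a path in $\cM$.
\end{proof}

For the type $(k,0,0)$, the diagonal is a connected closed submanifold of $\cM$ of codimension $k-3$. So $\cM^*$ is connected, except possibly for the type $(4,0,0)$. In that case it has two components, distinguished by the sign of $d_+(p_1,p_3)-d_-(p_1,p_3)$, and time reversal exchanges them. For every type, $\Phi:\cP^*\to\cM^*$ is therefore onto, and all its fibers have the same cardinality.

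\subsection{The degree is one}

It is now enough to find, for each type, one pair in $\cM^*$ with at most one realization.

\subsubsection*{The types $(3,1,0)$ and $(3,0,1)$}

Here $P$ is a tetrahedron. Its six edge lengths are given by the metric, and the type tells on which side of $H$ the fourth vertex lies. So $P$ is determined.

\subsubsection*{The types $(k,0,0)$, $k\geq4$}

Take a convex polygon $D_-$ with corners $p_1,\dots,p_k$, and write $p_{k+1}=p_1$. Define $D_+$ by flexing the quadrilateral $p_1p_2p_3p_4$ slightly, keeping $p_4,\dots,p_k,p_1$ fixed, so that the angle at $p_1$ increases. By Cauchy's lemma the angle at $p_4$ decreases. By the law of cosines, the diagonals from $p_2$ get longer and those from $p_3$ get shorter. The other diagonals do not change.

Let $P$ realize $(D_+,D_-)$. By Corollary \ref{cr:edges}, all edges in the interior of $\partial_+P$ contain $p_2$, and all edges in the interior of $\partial_-P$ contain $p_3$. So for $4\leq j\leq k$, the triangle $p_2p_jp_{j+1}$ lies in a future face and the triangle $p_3p_jp_{j+1}$ lies in a past face. It follows that the tetrahedra $p_2p_3p_jp_{j+1}$ are non-degenerate, and that their edge lengths are given by the metric. Their interiors are disjoint, since they are cones from $p_3$ over triangles of $\partial P$ with disjoint interiors.

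The plane $p_2p_3p_j$ is space-like by Lemma \ref{lm:triangle}. So $p_{j+1}$ is determined by its distances to $p_2,p_3,p_j$ and by the side of this plane on which it lies. For $j=4$ this is the past side, since $p_2p_3p_4$ lies in a future face. For $j>4$ it is the side opposite to $p_{j-1}$. Hence $P$ is determined.

\subsubsection*{Adding a cone point}

Suppose that the degree is one for a type $(k,n_+,n_-)$ with $N\geq4$. We prove the same for $(k,n_++1,n_-)$; the case of $n_-+1$ is symmetric.

Choose a polyhedron $P_0$ of the first type with vertices in general position, so that its faces are triangles. Let $x$ be an interior point of a future face $F$. Moving $x$ a small distance $\varepsilon$ to the future and taking the convex hull gives a polyhedron $P_\varepsilon$ of the second type, which is $P_0$ with a pyramid attached to $F$.

Suppose that the degree is larger than one. Then for each $\varepsilon$ there is a polyhedron $P'_\varepsilon\neq P_\varepsilon$ with $\Phi(P'_\varepsilon)=\Phi(P_\varepsilon)$. By Proposition \ref{pr:compact}, along a sequence $\varepsilon\to0$ the $P'_\varepsilon$ converge to a realization of $\Phi(P_0)$, which is $P_0$ by assumption. Their additional vertex converges to $x$, because an isometry of $\partial_+P_0$ fixing all vertices is the identity.

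For small $\varepsilon$, the convex hull $P''_\varepsilon$ of the other vertices is a space-like polyhedron with the combinatorics of $P_0$. The additional vertex is strictly on the inner side of all its face planes, except the one corresponding to $F$. So $P'_\varepsilon$ is $P''_\varepsilon$ with a pyramid attached to this face. It has the same combinatorics and the same induced metric as $P_\varepsilon$, and therefore the same edge lengths. Thus $\Phi(P''_\varepsilon)=\Phi(P_0)$, so that $P''_\varepsilon=P_0$. The two pyramids then coincide as well, a contradiction.

\medskip

By induction, $\Phi:\cP^*\to\cM^*$ is bijective for all types. Degenerate polyhedra correspond bijectively to the points of the diagonal. So $\Phi$ is a continuous proper bijection onto a manifold, hence a homeomorphism. Together with Lemma \ref{lm:cover}, this proves Theorem \ref{tm:homeo}, and Theorem \ref{tm:poly} follows. \qed

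\section{Proof of Theorem \ref{tm:curve}}

\subsection{Approximation by admissible pairs}

\begin{lemma}\label{lm:approx}
There are convex polygons $Q_\pm^j\subset\HH^2$ and constant speed parameterizations $c_\pm^j:\R/L\Z\to\partial Q_\pm^j$ such that:
\begin{itemize}
\item $(Q_+^j,Q_-^j)$ is an admissible pair, and corresponding corners have the same parameter,
\item $c_\pm^j\to c_\pm$ uniformly, and the perimeters converge to $L$.
\end{itemize}
\end{lemma}

\begin{proof}
In the Klein model, approximate $\Omega_\pm$ by convex domains with smooth boundary of positive curvature. Perimeters and arc length parameterizations converge, and we make the two perimeters equal by replacing one domain by a small neighborhood of it. By a diagonal argument, we can thus assume that $c_\pm$ are smooth with positive curvature.

Start from $c_\pm(0)$ and draw $k$ consecutive chords of small length $a$. The arc length covered is $k(a+O(a^3))$, and it is continuous and strictly increasing in $a$. So for large $k$ there is a unique small $a=a_\pm(k)$ for which the chords close up after one turn, and $ka_\pm(k)\to L$.

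Do the same with the curve equidistant from $c_+$ at a small signed distance $r$. We obtain a side length $a_+(k,r)$, continuous in $r$, and $ka_+(k,r)$ converges to the length of that curve, which is strictly increasing in $r$. By the intermediate value theorem, there are $r_k\to0$ with $a_+(k,r_k)=a_-(k)$. The resulting pairs of equilateral polygons have the required properties.
\end{proof}

\subsection{Convergence in the interior}

Theorem \ref{tm:poly} provides space-like polyhedra $P_j$ and isometries $X_\pm^j:Q_\pm^j\to\partial_\pm P_j$ with $X_+^j\circ c_+^j=X_-^j\circ c_-^j$. Call this curve $\gamma_j$; its convex hull is $P_j$. By Lemma \ref{lm:bounded}, we can assume that the $P_j$ lie in a fixed compact set and converge to a convex set $K$.

By Lemma \ref{lm:slope}, the $X_\pm^j$ are uniformly Lipschitz on compact subsets of the interior of $\Omega_\pm$. After extraction they converge there to maps $X_\pm$, which satisfy \eqref{eq:expand} by Lemma \ref{lm:short}. Applying Lemma \ref{lm:length} to the images of geodesic segments, we see that $X_\pm$ is an isometry onto its image.

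We also note that the linear span of $K$ is non-degenerate. If it is not $\R^{2,2}$, then $K$ lies in a plane, in which the image of $X_+$ is open by invariance of domain. At a point of this image, $K$ has a space-like support plane by Lemma \ref{lm:slope}, and this plane must contain $K$.

\subsection{Convergence at the boundary}

The curves $\gamma_j$ are equicontinuous. Indeed, suppose that $|s_j-t_j|\to0$, $\gamma_j(s_j)\to x$ and $\gamma_j(t_j)\to y$. For any $a_j\in P_j$, Lemma \ref{lm:triangle} gives
$$ |\delta(a_j,\gamma_j(s_j))-\delta(a_j,\gamma_j(t_j))|\leq\delta(\gamma_j(s_j),\gamma_j(t_j))\leq(1+o(1))|s_j-t_j|~. $$
So $x-y$ is orthogonal to $K$. As it lies in the span of $K$, it vanishes. After extraction, $\gamma_j$ therefore converges uniformly to a curve $\gamma$, and $K$ is the convex hull of $\gamma$. We extend $X_\pm$ to $\Omega_\pm$ by setting $X_\pm\circ c_\pm=\gamma$.

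We claim that $X_\pm^j(w_j)\to X_\pm(w)$ whenever $w_j\in Q_\pm^j$ converges to $w$. Only the case $w=c_\pm(s)$ needs a proof. All vertices of $P_j$ are on the equator, so $w_j$ lies in a triangle spanned by three corners which is mapped into a face. In the hyperboloid model of $\HH^2$, we can thus write
$$ w_j=\sum_{i=1}^3\lambda_i^j\,c_\pm^j(s_i^j)~,\qquad X_\pm^j(w_j)=\sum_{i=1}^3\lambda_i^j\,\gamma_j(s_i^j)~,\qquad\lambda_i^j\in[0,1]~. $$
Along any subsequence for which $\lambda_i^j\to\lambda_i$ and $s_i^j\to s_i$, we get $c_\pm(s)=\sum\lambda_ic_\pm(s_i)$. By strict convexity, $s_i=s$ whenever $\lambda_i>0$, and then $\sum\lambda_i=1$. So $X_\pm^j(w_j)\to\gamma(s)$, as claimed.

The claim implies that $X_\pm$ is continuous on $\Omega_\pm$ and satisfies \eqref{eq:expand} there, so it is injective. With Lemma \ref{lm:sides}, it also implies that the image of $X_\pm$ is $\partial_\pm K$. Hence $X_\pm:\Omega_\pm\to\partial_\pm K$ is a homeomorphism, and $\gamma$ is simple. \qed

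\section{Examples}\label{sc:examples}

\subsection{Two quadrilaterals}

Let $D_+$ and $D_-$ be non-congruent convex quadrilaterals with the same side lengths. The polyhedron given by Theorem \ref{tm:poly} is a tetrahedron. By Corollary \ref{cr:edges}, each of its two edges outside the equator has the {\em larger} of the two lengths which this diagonal has in $D_+$ and in $D_-$.

\subsection{A light-like face in the limit}

Fix a convex quadrilateral $D_-$ whose side lengths satisfy $\ell_{12}+\ell_{23}<\ell_{34}+\ell_{41}$. Let $D_+$ have the same sides, and let its angle at $p_2$ tend to $\pi$. By Lemma \ref{lm:bounded}, the corresponding tetrahedra subconverge after normalization.

In the limit $\delta(p_1,p_3)=\ell_{12}+\ell_{23}$, so the Gram matrix of $p_1,p_2,p_3$ is singular. These three points are not aligned. Otherwise the four points would form a copy of the limit of $D_+$, whereas $\delta(p_2,p_4)=d_-(p_2,p_4)>\lim d_+(p_2,p_4)$. So they span a light-like triangle, which the induced metric collapses to a side of the limit of $D_+$. Strict convexity is used in the proof of Theorem \ref{tm:curve} to exclude faces of this kind.

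\end{document}
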